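\documentclass[11pt,a4paper]{article}
\usepackage[T1]{fontenc}
\usepackage[utf8]{inputenc}
\usepackage{lmodern,amsmath,amssymb,amsthm,mathtools}
\usepackage[margin=28mm]{geometry}
\usepackage{microtype,enumitem}
\usepackage[hidelinks]{hyperref}
\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{remark}\newtheorem{remark}[theorem]{Remark}
\newcommand{\Z}{\mathbb Z}
\newcommand{\R}{\mathbb R}
\newcommand{\E}{\mathcal E_N}
\newcommand{\M}{M_N}
\newcommand{\Om}{\Omega_N}
\newcommand{\ip}[2]{\langle #1,#2\rangle}
\newcommand{\norm}[1]{\lVert #1\rVert}
\newcommand{\Adj}{\operatorname{Adj}}
\setlist[enumerate]{label=\textup{(\roman*)},leftmargin=*}
\title{A short proof of the discrete Baras--Goldstein theorem}
\author{Claude}
\date{Autonomous unpublished manuscript}
\begin{document}
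\maketitle

\begin{abstract}
We give a short proof of Lizama's discrete Baras--Goldstein theorem for the
heat equation with an inverse-square potential on a punctured lattice. The
theorem identifies the sharp Hardy constant as the stability threshold and
gives, above that threshold, the uniform logarithmic rate of blow-up under
mesh refinement. The original proof computes the essential spectrum in order
to produce a positive ground state. We replace this spectral analysis by the
triangle inequality, which shows that the solution starting from the indicator
of a large ball grows at the full exponential rate. No eigenfunction or
compactness argument is needed, and the resulting lattice estimate has
explicit constants.
\end{abstract}

\section{Introduction and main results}

For $N\ge3$, the behavior of the equation
$\partial_tu=\Delta u+\lambda|x|^{-2}u$ changes abruptly at the Hardy constant
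$A_N=(N-2)^2/4$. Baras and Goldstein \cite{BG84} showed that, once $\lambda$
exceeds this value, positive solutions of the problems with truncated
potential diverge everywhere as the truncation is removed. A proof based on
scaling was later given by Goldstein, Goldstein, K\"ombe and Rhandi
\cite{GGKR24}.

Lizama \cite[Theorem~1.1]{Lizama} recently found the lattice version of this
phenomenon, with the mesh size as the approximation parameter. Its threshold
is the sharp discrete Hardy constant $C(N)$. By work of Alpay
\cite{Alpay3,AlpayLow} and Lizama \cite{LizamaLow}, this constant agrees with
$A_N$ exactly when $3\le N\le8$. The purpose of this note is to prove Lizama's
theorem in full by a more elementary argument. The other results of
\cite{Lizama}, on the continuum limit and the evaluation of $C(N)$, are neither
used nor treated here.

\subsection{The lattice problem and its critical coupling}

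Let $N\ge3$ and $\Om=\Z^N\setminus\{0\}$. Functions on $\Om$ are assigned the
value zero at the origin, and $c_{00}$ is the space of those with finite
support. We write $|n|$ for the Euclidean norm and $|n|_1=\sum_j|n_j|$.
On $\ell^2(\Om)$ define
\[
 \Adj v(n)=\sum_{j=1}^N\bigl(v(n+e_j)+v(n-e_j)\bigr),\qquad
 Vv(n)=\frac{v(n)}{|n|^2},\qquad L_N=2NI-\Adj.
\]
These operators are bounded and selfadjoint. In particular $\norm{\Adj}\le2N$,
because $\Adj$ is a sum of $2N$ contractions. For $v\in c_{00}$, the energy and
the weighted mass are
\[
 \E[v]=\ip{L_Nv}{v}=\sum_{n\in\Z^N}\sum_{j=1}^N|v(n+e_j)-v(n)|^2,
 \qquad \M[v]=\ip{Vv}{v}.
\]
For a coupling $\lambda\ge0$, put
\[
 C(N)=\inf_{0\ne v\in c_{00}}\frac{\E[v]}{\M[v]},\qquad
 H=L_N-\lambda V,\qquad S(s)=e^{-sH},\qquad
 \mu=\mu_N(\lambda)=-\inf\sigma(H).
\]

On the mesh $h>0$, let $\ell_h^2=\ell^2(h\Om,h^N)$ and
\[
 \Delta_hu(x)=h^{-2}\sum_{j=1}^N\bigl(u(x+he_j)+u(x-he_j)-2u(x)\bigr),
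 \qquad x\in h\Om,\quad u(0)=0.
\]
The Hardy constant of $h\Om$ is the infimum of
$\ip{-\Delta_hu}{u}/\ip{|x|^{-2}u}{u}$ over nonzero finitely supported $u$,
with inner products in $\ell_h^2$. We denote by $S_{\lambda,h}(t)$ the solution
operator on $\ell_h^2$ of
\begin{equation}\label{eq:heat}
 \partial_tu_h=\Delta_hu_h+\lambda|x|^{-2}u_h .
\end{equation}

\begin{theorem}[Lizama]\label{thm:main}
Let $N\ge3$.
\begin{enumerate}
\item For all $h>0$, the Hardy constant of $h\Om$ is $C(N)$.
\item For all $h>0$ and $t\ge0$,
\[
 \norm{S_{\lambda,h}(t)}_{\ell_h^2\to\ell_h^2}
 =\begin{cases}
 1,&0\le\lambda\le C(N),\\
 e^{\mu_N(\lambda)t/h^2},&\lambda>C(N),
 \end{cases}
\]
and $\mu_N(\lambda)>0$ whenever $\lambda>C(N)$.
\item Suppose that $\lambda>C(N)$ and $0\le f\in C_c(\R^N\setminus\{0\})$,
$f\ne0$. Let $u_h$ solve \eqref{eq:heat} with $u_h(0,hn)=f(hn)$. Then, for all
$R,\tau>0$,
\[
 \sup_{\substack{t\ge\tau\\ n\in\Om,\ |hn|\le R}}
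 \bigl|h^2\log u_h(t,hn)-\mu_N(\lambda)t\bigr|=O(h)
 \qquad(h\downarrow0).
\]
In particular, this supremum tends to zero.
\end{enumerate}
\end{theorem}

The rate $O(h)$ is also Lizama's \cite[Proposition~3.7]{Lizama}.

\subsection{A two-sided estimate with explicit constants}

The substance of the theorem is part (iii). We deduce it from one estimate on
the unit lattice. For an integer $r\ge1$, let
\[
 \Lambda_r=\{n\in\Om:|n|_1\le r\},\qquad \chi_r=\mathbf1_{\Lambda_r}.
\]

\begin{proposition}\label{prop:main}
Let $\lambda>C(N)$, let $r\ge2\lambda/\mu$ be an integer, and let $g\ge0$ be
supported in $\Lambda_r$. For every $n\in\Lambda_r$ and $s\ge8r$,
\begin{equation}\label{eq:two-sided}
 \Bigl(\frac{\mu}{2\lambda}\Bigr)^2e^{-8(2N+\mu)r}\,\norm g_1
 \le e^{-\mu s}\bigl(S(s)g\bigr)(n)\le\norm g_1 .
\end{equation}
\end{proposition}

Under mesh refinement, $r$ has order $h^{-1}$ and $s=t/h^2$. The two sides of
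\eqref{eq:two-sided} then differ by a factor $e^{O(1/h)}$, which is negligible
after taking $h^2\log$.

\subsection{Relation to earlier arguments}

Because the supremum in (iii) includes arbitrarily large times, the lower bound
must have the exact exponent $\mu$, with no loss that grows in time. The
general asymptotics of Keller, Lenz, Vogt and Wojciechowski
\cite[Theorem~3.1(b)]{KLVW15} give the logarithm of the heat kernel at fixed
vertices only up to $o(s)$. In \cite[Section~3]{Lizama} the exact exponent is
obtained in three stages. The Fourier transform and Weyl's theorem determine
the essential spectrum, so that $-\mu$ is an eigenvalue. A Perron--Frobenius
argument gives a strictly positive eigenfunction $\phi$. The spectral measure
at $e_1$ then bounds a diagonal entry of $S(s)$ below by $\phi(e_1)^2e^{\mu s}$.

Lemma~\ref{lem:growth} replaces all three stages. The operator
$\Adj+\lambda V$ has the spectral value $2N+\mu$, and $\Adj$ accounts for at
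most $2N$. The excess $\mu$ must therefore come from the potential, which is
dominated by $\chi_r+1/r$. This gives the exact growth rate of $S(s)\chi_r$
directly, and it is why \eqref{eq:two-sided} contains no unknown constant such
as $\phi(e_1)$.

The remaining ideas have earlier sources. The scaling reduction and the plan
of combining growth with propagation along paths are those of \cite{Lizama},
where the plan is credited to \cite{GGKR24}. Chaining one-step lower bounds is
standard for Markov chains. The replacement of two nonnegative vectors by a
common minorant occurs in the proof of \cite[Theorem~2.1]{KLVW15}. Finally,
Lemma~\ref{lem:growth} is an elementary instance of the principle, familiar
from Persson's theorem \cite{Persson}, that spectrum which the exterior cannot
produce must be carried by a bounded region.

None of these results is invoked below. We use only two textbook facts about a
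bounded selfadjoint operator $H$: the number $\inf\sigma(H)$ is the infimum of
its Rayleigh quotient, and
\begin{equation}\label{eq:calculus}
 \norm{\psi(H)}=\max_{\xi\in\sigma(H)}|\psi(\xi)|
 \qquad\text{for continuous }\psi .
\end{equation}

\section{Growth on the lattice and passage to small meshes}

Norms without a subscript are $\ell^2(\Om)$ norms or the corresponding operator
norms. Inequalities between functions are pointwise. Put
$B=2NI-H=\Adj+\lambda V$. This matrix has nonnegative entries, and hence so does
\begin{equation}\label{eq:series}
 S(s)=e^{-2Ns}\sum_{k=0}^\infty\frac{s^k}{k!}B^k\qquad(s\ge0).
\end{equation}
Thus $S(s)$ preserves inequalities, and $|S(s)v|\le S(s)|v|$. Also, by
\eqref{eq:calculus},
\begin{equation}\label{eq:norm}
 \norm{S(s)}=e^{\mu s}.
\end{equation}

\subsection{Scaling and the sign of the growth rate}

The first two assertions follow from the definitions and one test function.

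\begin{proof}[Proof of Theorem~\ref{thm:main}\,\textup{(i)} and \textup{(ii)}]
Identify $u\in\ell_h^2$ with $v(n)=u(hn)$. This multiplies all inner products by
the same constant, and it turns $-\Delta_h$ and $|x|^{-2}$ into $h^{-2}L_N$ and
$h^{-2}V$. The Hardy quotient is unchanged, which is (i). Moreover
$S_{\lambda,h}(t)$ becomes $S(t/h^2)$, whose norm is $e^{\mu t/h^2}$ by
\eqref{eq:norm}.

It remains to find the sign of $\mu$. Since $c_{00}$ is dense,
\[
 \mu=\sup_{0\ne v\in c_{00}}\frac{\lambda\M[v]-\E[v]}{\norm v^2}.
\]
Hence $\mu>0$ if and only if $\lambda>C(N)$. The indicator of
$\{1,\ldots,k\}^N$ has energy $2Nk^{N-1}$ and squared norm $k^N$, so
$\mu\ge-2N/k$ for every $k$. Therefore $\mu=0$ when $\lambda\le C(N)$.
\end{proof}

\subsection{Growth from the indicator of a ball}

From here on $\lambda>C(N)$, so that $\lambda$ and $\mu$ are positive. The next
lemma takes the place of the ground state.

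\begin{lemma}\label{lem:growth}
For every integer $r\ge1$ and every $s\ge0$,
\[
 \norm{S(s)\chi_r}\ge\Bigl(\frac\mu\lambda-\frac1r\Bigr)e^{\mu s}.
\]
\end{lemma}
\begin{proof}
Apply \eqref{eq:calculus} to $\psi(\xi)=e^{-s\xi}(2N-\xi)$ and the spectral
point $\xi=-\mu$. The triangle inequality and \eqref{eq:norm} give
\begin{equation}\label{eq:excess}
 (2N+\mu)e^{\mu s}\le\norm{S(s)(\Adj+\lambda V)}
 \le2Ne^{\mu s}+\lambda\norm{S(s)V}.
\end{equation}
Let $\norm v=1$. Then $|Vv|\le1$ everywhere, while $|n|^2\ge|n|_1>r$ outside
$\Lambda_r$. Thus $|Vv|\le\chi_r+|v|/r$, and so
$|S(s)Vv|\le S(s)\chi_r+S(s)|v|/r$. Consequently
\[
 \norm{S(s)V}\le\norm{S(s)\chi_r}+e^{\mu s}/r .
\]
Insert this in \eqref{eq:excess} and cancel $2Ne^{\mu s}$.
\end{proof}

\subsection{Spreading over the ball and the two-sided estimate}

After a time proportional to $r$, any nonnegative solution started in
$\Lambda_r$ dominates a definite multiple of $\chi_r$.

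\begin{lemma}\label{lem:spread}
If $g\ge0$ is supported in $\Lambda_r$, then
$S(4r)g\ge e^{-8Nr}\norm g_1\,\chi_r$.
\end{lemma}
\begin{proof}
Lowering the modulus of one coordinate at a time joins any point of $\Lambda_r$
to a unit vector in at most $r-1$ steps within $\Om$. Perpendicular unit vectors
$a,b$ are joined by the path $a,a+b,b$, and opposite ones by two such paths. So
any two points of $\Lambda_r$ are joined in $\Om$ in at most $2r+2\le4r$ steps.
It follows that all entries of $(I+\Adj)^{4r}$ on $\Lambda_r\times\Lambda_r$ are
at least one. By \eqref{eq:series}, $S(1)\ge e^{-2N}(I+\Adj)$ entrywise. Raise
this inequality to the power $4r$ and apply it to $g$.
\end{proof}

Symmetry of the semigroup lets us use this lemma for both the datum and the
observation point.

\begin{proof}[Proof of Proposition~\ref{prop:main}]
The upper bound is
$(S(s)g)(n)\le\norm{S(s)g}\le e^{\mu s}\norm g\le e^{\mu s}\norm g_1$.
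For the lower bound, apply Lemma~\ref{lem:spread} to $g$ and to the point mass
$\delta_n$, and let both evolve for the further time $s/2-4r\ge0$. This yields
\begin{align*}
 \bigl(S(s)g\bigr)(n)=\ip{S(s/2)g}{S(s/2)\delta_n}
 &\ge e^{-16Nr}\norm g_1\,\norm{S(s/2-4r)\chi_r}^2\\
 &\ge e^{-16Nr}\norm g_1\Bigl(\frac\mu{2\lambda}\Bigr)^2e^{\mu(s-8r)},
\end{align*}
where the last step is Lemma~\ref{lem:growth} with $1/r\le\mu/(2\lambda)$.
\end{proof}

\subsection{Sampled data and the uniform logarithmic limit}

We finish by choosing a ball that contains both the data and the observation
region.

\begin{proof}[Proof of Theorem~\ref{thm:main}\,\textup{(iii)}]
Enlarge $R$ so that $f$ vanishes outside $\{|x|\le R\}$, and put
\[
 r=\lceil\sqrt N\,R/h\rceil,\qquad f_h(n)=f(hn).
\]
Since $|n|_1\le\sqrt N|n|$, the ball $\Lambda_r$ contains every $n\in\Om$ with
$|hn|\le R$, and in particular the support of $f_h$. For small $h$ we have
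$r\ge2\lambda/\mu$ and $\tau/h^2\ge8r$. The Riemann sums $h^N\norm{f_h}_1$
converge to $\int f>0$, so $\log\norm{f_h}_1=O(|\log h|)$.

By scaling, $u_h(t,hn)=(S(t/h^2)f_h)(n)$. Taking logarithms in
\eqref{eq:two-sided} shows that, for all $t\ge\tau$ and $0<|hn|\le R$,
\begin{equation}\label{eq:final}
 \bigl|h^2\log u_h(t,hn)-\mu t\bigr|
 \le h^2\Bigl(8(2N+\mu)r+2\log\frac{2\lambda}\mu
       +\bigl|\log\norm{f_h}_1\bigr|\Bigr).
\end{equation}
The right side is independent of $t$ and $n$, and it is $O(h)$.
\end{proof}

\begin{remark}
The explicit constants allow the coupling to vary with the mesh. Let $\lambda_h$
be bounded, with $\mu_N(\lambda_h)/h\to\infty$. This permits $\lambda_h$ to
decrease slowly to $C(N)$. The conditions on $r$ still hold for small $h$.
Since $h\le\mu_N(\lambda_h)\le\lambda_h$ for such $h$, the right side of
\eqref{eq:final} remains $O(h)$. Hence $u_h\to+\infty$ uniformly for $t\ge\tau$
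and $0<|hn|\le R$ in this case as well.
\end{remark}

\section*{Declarations}

\paragraph{AI use declaration.}
This note was written by an AI system. The proofs involve no machine
computation.

\begin{thebibliography}{9}

\bibitem{Alpay3}
N.~Alpay, \emph{The sharp discrete Hardy inequality on $\Z^3$},
preprint (2026), arXiv:2608.25262.

\bibitem{AlpayLow}
N.~Alpay, \emph{Sharp discrete Hardy constants in low dimensions},
preprint (2026), arXiv:2610.05421.

\bibitem{BG84}
P.~Baras and J.~A.~Goldstein, \emph{The heat equation with a singular
potential}, Trans. Amer. Math. Soc. \textbf{284} (1984), 121--139.

\bibitem{GGKR24}
G.~R.~Goldstein, J.~A.~Goldstein, \.I.~K\"ombe and A.~Rhandi,
\emph{Scaling and instantaneous blow up},
Quaest. Math. \textbf{47} (2024), suppl.~1, 169--177.

\bibitem{KLVW15}
M.~Keller, D.~Lenz, H.~Vogt and R.~Wojciechowski,
\emph{Note on basic features of large time behaviour of heat kernels},
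J. Reine Angew. Math. \textbf{708} (2015), 73--95.

\bibitem{Lizama}
C.~Lizama, \emph{A discrete Baras--Goldstein theorem and the sharp lattice
Hardy threshold}, preprint (2026), arXiv:2611.35379.

\bibitem{LizamaLow}
C.~Lizama, \emph{Sharp discrete Hardy constants in dimensions three and four
and strict upper bounds from dimension nine},
preprint (2026), arXiv:2608.30831.

\bibitem{Persson}
A.~Persson, \emph{Bounds for the discrete part of the spectrum of a
semi-bounded Schr\"odinger operator}, Math. Scand. \textbf{8} (1960), 143--153.

\end{thebibliography}
\end{document}
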